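\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}

\title{The $F^{2k}\nabla^4R^4$ type invariants and holomorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all U-duality invariant solutions of moderate growth to the
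supersymmetry constraint on the 1/8 BPS couplings $F^{2k}\nabla^4R^4$ of type II
string theory in four dimensions. For every $k\ge1$ the space of solutions is
isomorphic to the space of holomorphic modular forms of weight $2k$ for
$SL(2,\ZZ)$. The Eisenstein series conjectured by Bossard and Verschinin is thus
the unique solution exactly for $k=2,3,4,5,7$. For all $k\ge2$ it is the unique
solution that derives from a duality invariant scalar function. Each cusp form
gives a further solution, which contributes to perturbation theory at $k+2$ loops
only and has no power-like term in the five-dimensional or M-theory limit. For
$k=1$ there is no non-zero solution, so the anomalous term in the equation of the
second $\nabla^6R^4$ type invariant cannot be avoided.
\end{abstract}

\tableofcontents

\section{Introduction}

The first higher derivative corrections to type II string theory on a torus are
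among the few quantities of the theory that are known at all values of the
coupling. Their coefficients are invariant under U-duality, and supersymmetry
subjects them to differential equations. For $R^4$ and $\nabla^4R^4$ they are
Eisenstein series in the minimal and next-to-minimal representations
\cite{GG,GMRV,GMV}. To derive such a formula from the symmetries, one has to know
that the equations have no other solution. This question was addressed for $R^4$
in \cite{Pioline}.

At the next order, Bossard and Verschinin found two classes of $\nabla^6R^4$ type
invariants in four dimensions \cite{BV}. The second is the case $k=1$ of a family
of 1/8 BPS invariants containing the coupling $F^{2k}\nabla^4R^4$. They showed
that the corresponding equations are solved by the $E_{7(7)}$ Eisenstein series
\begin{equation}\label{Es}
E_s=\sum_{\substack{0\ne q\in\ZZ^{56}\\ q\times q=0}}|Z(q)|^{-2s}
\end{equation}
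at $s=k+4$, where $Z(q)$ is the central charge, and conjectured that this is the
string theory threshold function. The Fourier modes and poles of such series were
studied further in \cite{BK1,HS}, and the $\nabla^6R^4$ coupling was obtained from
exceptional field theory in \cite{BK2,BKP}. These works concern particular
solutions. The discussion of uniqueness in \cite{BKP} appeals to the conjectured
absence of cusp forms with small wavefront set (see \cite{MS}). Even this would
leave open the existence of other non-cuspidal solutions. To our knowledge the
space of solutions has not been determined for any $k$.

In this paper we determine it for all $k$. The coefficient of $F^{2k}\nabla^4R^4$
is a tensor $\cF$ in the $[0,2k,0,0,0,0,0]$ of $SU(8)$, and the constraint of
\cite{BV} is the first order equation \eqref{susy} below. Let $\cS_k$ be the space
of its $E_{7(7)}(\ZZ)$ invariant solutions of moderate growth. We prove that
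\begin{equation}\label{main}
\cS_k\ \cong\ M_{2k}\qquad\text{for all }k\ge1\ ,
\end{equation}
where $M_{2k}$ is the space of holomorphic modular forms of weight $2k$ for
$SL(2,\ZZ)$. The isomorphism is explicit. One component of a constant term of
$\cF$ is a holomorphic function $\Phi_\cF(\tau_1,\tau_2,\tau_3)$, and $\cS_k$ has
a basis $\cF^f$, labelled by the normalised Hecke eigenforms $f\in M_{2k}$, with
\begin{equation}\label{fff}
\Phi_{\cF^f}=f(\tau_1)f(\tau_2)f(\tau_3)\ .
\end{equation}
The solution of \cite{BV} corresponds to the holomorphic Eisenstein series
$G_{2k}$.

The symmetries therefore force the conjectured coupling for $k=2,3,4,5,7$. They
also force it for every $k\ge2$ if one assumes that $\cF$ is the derivative of a
duality invariant scalar function. However, for $k\ge2$ the action contains only
$\cF$ and its derivatives, so U-duality does not justify this assumption. Without
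it there are new solutions for $k=6$ and all $k\ge8$. The first is an
$F^{12}\nabla^4R^4$ coupling built from the Ramanujan function $\Delta$. Every
solution obeys the non-renormalisation property proposed in \cite{BV}, with
perturbative terms at $1$, $k+2$ and $2k$ loops only, and every solution is
determined by its $(k+2)$-loop term.

The closest mathematical result is the lift of elliptic cusp forms to holomorphic
cusp forms on the Hermitian group $E_{7(-25)}$, obtained by Kim and Yamauchi
\cite{KY} following Ikeda \cite{Ikeda}. For the split group, Savin has studied the
real theta correspondence for $SL(2)\times E_7\subset E_8$ \cite{Savin}. Our lifts
are instead residues of Eisenstein series, constructed by the method used for the
Speh representations of $GL(n)$ \cite{Jacquet}. The choice of inducing data is
suggested by \cite{VZ}. To show that there are no other solutions we use the
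reduction principle of \cite{GGKPS} and a rank argument in the manner of Howe
\cite{Howe}.

We take the supersymmetry constraint from \cite{BV}. It is derived there assuming
the absence of supersymmetry anomalies, and for $k\ge3$ the absence of source
terms is argued rather than proved. Our statements about its solutions do not
depend on these points. We do not treat the other class of $\nabla^6R^4$
invariants, and we do not decide whether the new solutions occur in string theory.

We first analyse the differential equation in section \ref{sec:local}. In section
\ref{sec:upper} we show that $\cS_k$ embeds in $M_{2k}$, and in section
\ref{sec:exist} we construct all the solutions. Their limits are discussed in
section \ref{sec:limits}. Appendix \ref{app:facts} states the general theorems
that we use, labelled (a) to (e), and appendix \ref{app:sl4} contains a
computation on $SL(4)$.

\section{$\mathcal N=8$ supergravity in four dimensions}\label{sec:local}

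Let $G=E_{7(7)}$ be the group of real points of the simply connected Chevalley
group, with split torus $T$. Let $\Gamma=G(\ZZ)$ and $K=SU(8)/\ZZ_2$. The
complexified Lie algebra is $\fg=\fk\oplus\fp$, with $\fp=\mathbf{70}$. It acts on
functions on $G$ by right differentiation, and $\fp$ acts as the tangent frame
derivative $\cD_{ijkl}$. We use Bourbaki's labels for the simple roots $\alpha_i$,
the fundamental weights $\Lambda_i$ and the maximal parabolic subgroups $P_i$.
Roots have norm squared $2$, and we identify Cartan subalgebras with their duals.
The Chevalley generators satisfy $(e_\alpha,e_{-\alpha})=1$, and
\begin{equation}
\Theta_\alpha=e_\alpha-e_{-\alpha}\in\fk\ ,\qquad
Y_\alpha=e_\alpha+e_{-\alpha}\in\fp\ .
\end{equation}
We write $x_\alpha(t)=\exp(te_\alpha)$ and $\mathbf e(t)=e^{2\pi it}$.

\subsection{The $F^{2k}\nabla^4R^4$ constraint}

Let $V_k=[0,2k,0,0,0,0,0]$. A tensor on the moduli space is a family of smooth
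functions $\cF_v$ on $G$, linear in $v\in V_k$, with
$\cF_v(g\kappa)=\cF_{\kappa v}(g)$ for $\kappa\in K$. For $k\ge2$, the invariant of
\cite[\S2.5]{BV} (or its complex conjugate) is linear in the derivatives
\begin{equation}\label{grad}
\cD^{\,3k+n_1+2n_2+3n_3}_{[0,\,2k+n_2+2n_3,\,0,\,n_1,\,0,\,n_2,\,0]}\,\cE\ ,
\qquad n_1,n_2,n_3\ge0\ ,
\end{equation}
of a function $\cE$. The first of these is $\cF=\cD^{3k}\cE$, the coefficient of
$F^{2k}\nabla^4R^4$, and the others are derivatives of $\cF$. We have
\begin{equation}
\fp\otimes V_k=[0,2k,0,1,0,0,0]\oplus R\ ,\qquad
R=[1,2k-1,0,0,1,0,0]\oplus[0,2k-1,0,0,0,1,0]\ .
\end{equation}
Neither summand of $R$ occurs in \eqref{grad}, and supersymmetry requires
\begin{equation}\label{susy}
\cD\cF\big|_R=0\ ,
\end{equation}
meaning that the map $X\otimes v\mapsto X\cF_v$ vanishes on $R$. Equations of this
type go back to Schmid \cite{Schmid}. For $k\ge1$ we define $\cS_k$ to be the
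space of left $\Gamma$-invariant solutions of \eqref{susy} that are bounded by a
power of $\|g\|$.

Let $t_a,t^a$ be dual bases of $\fk$, and let $\Omega=\sum_a t_a\otimes t^a$. On the
product of two irreducible representations with highest weights $\nu$ and $\mu$,
one has $\Omega\le(\nu,\mu)$, with equality only on the component of highest weight
$\nu+\mu$. Hence $R$ is the image of $\Omega-2k$. If $Y_b,Y^b$ are dual bases of
$\fp$, invariance of the bilinear form gives
$\sum_a[t_a,X]\otimes t^a=\sum_bY_b\otimes[X,Y^b]$. So \eqref{susy} is equivalent to
\begin{equation}\label{susy2}
\sum_bY_b\,\cF_{[X,Y^b]v}=2k\,X\cF_v\ ,\qquad X\in\fp\ ,\quad v\in V_k\ .
\end{equation}

\subsection{Gradient expansion and wavefront set}\label{sec:grad}

The highest weight of $V_k$ is $\mu=kJ$, where
\begin{equation}\label{J}
J={\rm diag}\bigl(\tfrac32,\tfrac32,-\tfrac12,\dots,-\tfrac12\bigr)\in\fk\ ,\qquad
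\fp=\overline{\mathbf{15}}{}^{(-2)}\oplus(\mathbf2,\mathbf{20})^{(0)}
\oplus\mathbf{15}^{(2)}\ .
\end{equation}
The superscripts are the eigenvalues of $J$. Let $\Pi_k$ be the $(\fg,K)$-module
generated by $V_k$ subject only to the relations $R=0$. The derivatives of any
solution span a quotient of $\Pi_k$.

Filter $\Pi_k$ by the number of derivatives. The part of degree $n$ is a quotient
of $S^n\fp\otimes V_k$, in which the image of $\Omega-2kn$ vanishes by the Leibniz
rule. A highest weight $\nu$ of $S^n\fp$ has $(\nu,\mu)=k\nu(J)\le2kn$, with
equality only if the highest weight vector lies in $S^n\mathbf{15}^{(2)}$. Only
such $\nu$ can contribute, and only through the component $\nu+\mu$. Polynomials in
an antisymmetric $6\times6$ matrix form a multiplicity free representation of
$U(6)$, whose highest weight vectors are the monomials in three Pfaffians of
degrees $1,2,3$. The $K$-types of $\Pi_k$ are therefore among those listed in
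\eqref{grad}. Each occurs at most once, in degree $n_1+2n_2+3n_3$. Thus
\eqref{susy} implies the restriction on the whole gradient expansion.

The $K$-type $V_k$ generates $\Pi_k$ and occurs at most once. So the centre of
$\cU(\fg)$ acts by scalars, and the elements of $\cS_k$ are automorphic forms. For
the same reason $\Pi_k$ has at most one irreducible quotient.

By Weyl's formula, the dimension of a $K$-type in \eqref{grad} is a polynomial of
degree $24$ in $n_1,n_2,n_3$. The Gelfand--Kirillov dimension of $\Pi_k$ is
therefore at most $27$. We conclude from (a) that, for $\cF\in\cS_k$,
\begin{equation}\label{small}
\text{Fourier coefficients attached to nilpotent orbits of dimension $>54$ vanish.}
\end{equation}
In particular, a Whittaker coefficient vanishes if it has non-zero charges on two
adjacent simple roots, because the orbit $A_2$ has dimension $66$.

\subsection{Decomposition under $SL(2)^3$}\label{sec:stu}

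Let $Q=LN$ be the standard parabolic subgroup whose Levi subgroup has the simple
roots
\begin{equation}
\gamma_1=\alpha_2\ ,\qquad\gamma_2=\alpha_5\ ,\qquad\gamma_3=\alpha_7\ .
\end{equation}
The identity component of $L$ is $SA$. Here $S=SL(2,\RR)^3$, and $A=\exp\fa$ with
$\fa$ spanned by $\Lambda_1,\Lambda_3,\Lambda_4,\Lambda_6$. Put
$h=\gamma_1+\gamma_2+\gamma_3$. Then $h/2$ is a weight of norm squared $3/2$, so it
is Weyl conjugate to $\Lambda_7$. The root lattice has index two in the weight
lattice, so no other triple of simple roots sums to twice a weight. Hence no other
standard parabolic subgroup is associate to $Q$.

The centraliser of $S$ has Lie algebra $\fso(4,4)$, with Cartan subalgebra $\fa$.
The decompositions are those of the STU truncation,
\begin{align}
\mathbf{133}&=\fsl_2^{\oplus3}\oplus\fso(4,4)\oplus(\mathbf2,\mathbf2,\mathbf1,\mathbf8_v)
\oplus(\mathbf2,\mathbf1,\mathbf2,\mathbf8_s)\oplus(\mathbf1,\mathbf2,\mathbf2,\mathbf8_c)\ ,\nonumber\\
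\mathbf{56}&=(\mathbf2,\mathbf2,\mathbf2,\mathbf1)\oplus(\mathbf1,\mathbf1,\mathbf2,\mathbf8_v)
\oplus(\mathbf1,\mathbf2,\mathbf1,\mathbf8_s)\oplus(\mathbf2,\mathbf1,\mathbf1,\mathbf8_c)\ .\label{stu}
\end{align}
The roots restricted to $\fa$ form a system $F_4$. Its long roots have multiplicity
one and its short roots have multiplicity four. The long simple roots come from
$\alpha_1,\alpha_3$ and the short ones from $\alpha_4,\alpha_6$. The half sum of the
$60$ roots of $\fn$ is $\rho_Q=\Lambda_1+\Lambda_3+2\Lambda_4+2\Lambda_6$, and the
$12$ long ones contribute $\Lambda_1+\Lambda_3$ to it. The other $48$ roots
therefore sum to $4(\Lambda_4+\Lambda_6)$.

In each $\fsl_2$ we use the basis
\begin{equation}
J_i=-i\Theta_{\gamma_i}\ ,\qquad X_i^\pm=\tfrac12(\gamma_i\pm iY_{\gamma_i})\ ,\qquad
[J_i,X_i^\pm]=\pm2X_i^\pm\ ,\quad[X_i^+,X_i^-]=J_i\ .
\end{equation}
The element $J_1+J_2+J_3\in\fk$ has eigenvalues $0,\pm2$ on $\fg$, and has the
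simple eigenvalue $3$ on $\mathbf{56}=\mathbf{28}\oplus\overline{\mathbf{28}}$.
After conjugating $\cF$ if necessary, we may assume that the unit eigenvector $u$
lies in $\mathbf{28}$. Then $J_1+J_2+J_3$ is the matrix $J$ of \eqref{J} in a
suitable basis. The highest weight vector of $V_k\subset S^{2k}\mathbf{28}$ is
$v_0=u^{\otimes2k}$.

The group $T(\ZZ)\subset\Gamma\cap K$ acts on $(J_1,J_2,J_3)$ by sign changes.
Their number is always even because $h/2$ is a weight, and the elements
$\alpha_4^\vee(-1)$ and $\alpha_6^\vee(-1)$ generate all even sign changes. So
$\mathbf{28}$ contains once each of the four weights $(\pm1,\pm1,\pm1)$ with product
$+1$, and their negatives lie in $\overline{\mathbf{28}}$. By \eqref{stu}, all other
weights have a single non-zero entry $\pm1$. The weights $(m_1,m_2,m_3)$ of $V_k$
are sums of $2k$ weights of $\mathbf{28}$, so
\begin{equation}\label{weights}
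|m_i|\le2k\ ,\qquad m_1=\pm2k\ \Longrightarrow\ m_2=\pm m_3\quad\text{and cyclically},
\end{equation}
where the two signs agree. The weights with all $|m_i|=2k$ have multiplicity one,
and belong to the four translates of $v_0$ by $T(\ZZ)$. We call these vectors
extremal.

Consider now a solution of \eqref{susy2} that is left invariant under $N$. At
points of $L$ the derivative along $e_\alpha\in\fn$ vanishes, so that
$Y_\alpha\cF_v=-\cF_{\Theta_\alpha v}$. For $X\in\fp\cap\fl$ define
\begin{equation}
B(X)=-\frac12\sum_{e_\alpha\in\fn}\Theta_\alpha\,[X,Y_\alpha]\ \in\ \cU(\fk)\ .
\end{equation}
This is a sum over an orthonormal basis of $\fn$, so $B$ is equivariant under
$K\cap L$. For $v$ of weight $(m_1,m_2,m_3)$ and $H\in\fa$, equation \eqref{susy2}
gives on $L$
\begin{align}
(2k\mp m_i)\,X_i^\pm\cF_v&=\cF_{B(X_i^\pm)v}\ ,\label{eqX}\\
2k\,H\cF_v&=\cF_{B(H)v}\ ,\qquad
B(H)=-\frac12\sum_{e_\alpha\in\fn}\alpha(H)\,\Theta_\alpha^2\ .\label{eqH}
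\end{align}

Take $v=v_0$. By \eqref{weights}, $(2k-2,2k,2k)$ and its permutations are not
weights, so $B(X_i^-)v_0=0$. The vector $B(H)v_0$ is a multiple of $v_0$, and the
factor is $\frac12\sum\alpha(H)|\Theta_\alpha v_0|^2$. To compute it, note that $u$
lies in $(\mathbf2,\mathbf2,\mathbf2,\mathbf1)$, with components of equal modulus on
the eight weights $\frac12(\pm\gamma_1\pm\gamma_2\pm\gamma_3)$. This summand is the
kernel of $\fa$, so $\langle u,\Theta_\alpha u\rangle=0$. The $\mathbf{56}$ contains
only singlets and doublets of a root $\fsl_2$, so $-\Theta_\alpha^2$ acts on a
weight $\lambda$ by $(\lambda,\alpha)^2$. Hence
\begin{equation}
|\Theta_\alpha v_0|^2=2k\,|\Theta_\alpha u|^2=\frac k2\sum_i(\alpha,\gamma_i)^2\ .
\end{equation}
This is $0$ for the $12$ long roots and $k$ for the other $48$, which gives
\begin{equation}\label{BH}
B(H)v_0=2k\,(\Lambda_4+\Lambda_6)(H)\,v_0\ .
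\end{equation}
We conclude that every left $N$-invariant solution satisfies on $L$
\begin{equation}\label{holo}
X_i^-\cF_{v_0}=0\ ,\qquad H\cF_{v_0}=(\Lambda_4+\Lambda_6)(H)\,\cF_{v_0}\ .
\end{equation}

\subsection{The $E_{7(7)}$ representation}\label{sec:rep}

We now identify the irreducible quotient of $\Pi_k$. Let $C$ be the centraliser of
$S$ in $T(\ZZ)$. It acts on $u$ by signs, so it fixes $v_0$. Let $D$ be the tensor
product of three holomorphic discrete series of lowest weight $2k$, extended to
$SC$ by letting $C$ act trivially. Inducing $D$ to $S\,T(\ZZ)$ gives a discrete
series representation $\sigma$. It is irreducible because the four conjugates of
$D$ are inequivalent. For $\nu\in\fa_\CC^*$ consider the normalised induced module
\begin{equation}
I(\nu)={\rm Ind}_Q^G(\sigma\otimes e^\nu)={\rm Ind}_{SCAN}^G(D\otimes e^\nu)\ ,
\end{equation}
and put
\begin{equation}
\nu_0=\Lambda_1+\Lambda_3+\Lambda_4+\Lambda_6\ ,\qquad\text{so that}\quad
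\rho_Q-\nu_0=\Lambda_4+\Lambda_6\ .
\end{equation}

By Frobenius reciprocity, evaluation at the identity identifies $K$-maps
$W\to I(\nu)$ with maps $W\to D$ that commute with $C$ and the $J_i$. All weights
of $D$ have $m_i\ge2k$. So $V_k$ occurs exactly once in $I(\nu)$, and $v_0$
evaluates to the lowest weight vector of $D$. Moreover the highest weight $\delta$
of any $K$-type has $\delta(J)\ge6k$. Write $\delta=tJ+\delta'$, with $t\ge k$ and
$\delta'$ a dominant weight of $\mathfrak{su}(2)\oplus\mathfrak{su}(6)$, and write
the Weyl vector of $\fk$ as $\rho_K=2J+\rho'$. Then
\begin{equation}
|\delta+2\rho_K|^2=6(t+4)^2+|\delta'+2\rho'|^2
\end{equation}
is smallest at $\delta=\mu$, so $V_k$ is the minimal $K$-type.

The element $-1$ of the Weyl group of $\fso(4,4)$ has a representative
$w_0\in\Gamma\cap K$ that centralises $S$ and acts as $-1$ on $\fa$. It preserves
$\sigma$. Since $\nu_0$ is strictly dominant, (c) shows that the standard
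intertwining operator $I(\nu_0)\to I(-\nu_0)$ has an irreducible image $\pi_k$, and
that $\pi_k$ contains $V_k$.

Let us check that $V_k\subset I(-\nu_0)$ satisfies \eqref{susy}. We must show that
the evaluation map $R\to D$ is zero. The largest eigenvalue of $J$ is $6k$ on the
first summand of $R$ and $6k-2$ on the second. So only $C$-invariant vectors of
weight $(2k,2k,2k)$ in the first summand can have a non-zero image. The top
eigenspace of $J$ in that summand is irreducible under $S(U(2)\times U(6))$. A
highest weight vector in $\fp\otimes V_k$ is never orthogonal to $\fp\otimes v_0$,
so this eigenspace equals
$(\Omega-2k)\bigl((\mathbf2,\mathbf{20})^{(0)}\otimes v_0\bigr)$. The elements of
$\fp$ that commute with all the $J_i$ lie in $\fso(4,4)$. Those that are also fixed
by $C$ lie in $\fa_\CC$, because $C$ contains $\beta^\vee(-1)$ for every root
$\beta$ of $\fso(4,4)$. It remains to evaluate $(\Omega-2k)(H\otimes v_0)$ for
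$H\in\fa$. The result is the difference of the two sides of \eqref{eqH}. It
vanishes by \eqref{BH}, since $H$ acts by $(\rho_Q-\nu_0)(H)$.

Thus $\pi_k$ is the unique irreducible quotient of $\Pi_k$. Consequently
\begin{equation}\label{quot}
\text{the module generated by any non-zero solution of \eqref{susy} maps onto }\pi_k\ .
\end{equation}
As a check, the infinitesimal character $(k-\frac12)h-\nu_0$ has norm squared
$6(k-\frac12)^2+78$. Subtracting $|\rho|^2=\frac{399}2$ and dividing by two gives
the Laplace eigenvalue $3(k+4)(k-5)$ of \cite{BV}.

We shall need one more property of $\pi_k$. Let $\fg_{\pm2}$ be the eigenspaces of
${\rm ad}\,h$ with eigenvalues $\pm2$. They are abelian of dimension $27$. The
$E_6$ invariant cubic norm on $\fg_{-2}$ is an element
$\det\in S^3\fg_2\subset\cU(\fg)$, which commutes with $\fa$. The only root vectors
of $\fg_2$ that commute with $\fa$ are the $e_{\gamma_i}$. So every monomial of
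$\det$ other than $e_{\gamma_1}e_{\gamma_2}e_{\gamma_3}$ has a factor in $\fn$, and
with a suitable normalisation
\begin{equation}
\det\ \in\ e_{\gamma_1}e_{\gamma_2}e_{\gamma_3}+\fn\,\cU(\fg)\ .
\end{equation}
The value of $\det\cdot v_0\in I(-\nu_0)$ at the identity is therefore
$e_{\gamma_1}e_{\gamma_2}e_{\gamma_3}$ applied to the lowest weight vector of $D$.
This is not zero, so
\begin{equation}\label{rank}
\det\text{ does not annihilate }\pi_k\ .
\end{equation}

\section{U-duality constraints}\label{sec:upper}

In this section $\cF\in\cS_k$. We show that $\cF$ is determined by a modular form
in three variables, and then that this form is determined by a single element of
$M_{2k}$.

\subsection{Constant term and Whittaker coefficients}\label{sec:whit}

Let $\cF^Q$ be the average of $\cF$ over $N(\ZZ)\backslash N$. It is a left
$N$-invariant solution. Let $s_\tau\in S$ be the upper triangular element with
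positive diagonal that maps $(i,i,i)$ to $(\tau_1,\tau_2,\tau_3)$, and let
$y_i={\rm Im}\,\tau_i$. By \eqref{holo},
\begin{equation}\label{Phi}
\cF^Q_{v_0}(a\,s_\tau)=a^{\Lambda_4+\Lambda_6}\,(y_1y_2y_3)^k\,
\Phi_\cF(\tau_1,\tau_2,\tau_3)\ ,\qquad a\in A\ ,
\end{equation}
with $\Phi_\cF$ holomorphic. Invariance under $SL(2,\ZZ)^3$ and moderate growth give
\begin{equation}
\Phi_\cF=\sum_{n_i\ge0}c(n_1,n_2,n_3)\,\mathbf e(n_1\tau_1+n_2\tau_2+n_3\tau_3)
\ \in\ M_{2k}^{\otimes3}\ .
\end{equation}

For $n\in\ZZ^3$ with $n_1n_2n_3\ne0$, let $W_{n,v}$ be the Whittaker coefficient of
$\cF_v$ with charge $n_i$ on $\gamma_i$ and zero on the other simple roots. It is a
Fourier mode of $\cF^Q_v$. So it satisfies \eqref{eqX}, and since $G=NSAK$ the
tensor $W_n$ is determined by its restriction to $SA$. We consider this restriction
from now on.

Suppose that $W_{n,v}$ lies in a finite-dimensional space of functions that is
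stable under the $i$-th $\fsl_2$. Then $W_{n,v}(x_{\gamma_i}(t)g)$ is a polynomial
in $t$. It also equals $\mathbf e(n_it)W_{n,v}(g)$, so $W_{n,v}=0$. We use this
remark twice.

First let $v$ be a non-extremal weight vector with $|m_1|=2k$. By \eqref{weights}
we have $|m_2|<2k$, and $(m_1,m_2\pm2,m_3)$ are not weights. Equation \eqref{eqX}
then gives $X_2^\pm W_{n,v}=0$, so $W_{n,v}=0$. The same holds if $|m_2|=2k$ or
$|m_3|=2k$. Next consider the span of the $W_{n,v}$ with $|m_2|<2k$. By the first
step it is spanned by those that also have $|m_1|<2k$. By \eqref{eqX} it is stable
under the first $\fsl_2$, so it vanishes as well.

Only the extremal components remain. For $t\in T(\ZZ)$ we have
$\cF^Q_{tv_0}(g)=\cF^Q_{v_0}(t^{-1}gt)$, so each of them is a Fourier mode of
$\Phi_\cF$, with an even number of signs of $n$ reversed. Since $\Phi_\cF$ has no
negative modes, we obtain
\begin{equation}\label{Wc}
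W_n\equiv0\quad\Longleftrightarrow\quad
n_1n_2n_3<0\ \text{ or }\ c(|n_1|,|n_2|,|n_3|)=0\ .
\end{equation}

\subsection{Rank three Fourier modes}\label{sec:rank}

Assume that $c(n)=0$ whenever all $n_i>0$. We show that $\cF=0$.

Let $\eta=\cF_v$, regarded as a function on
$G(\QQ)\backslash G(\bA)/G(\widehat\ZZ)$. Consider an adelic Whittaker coefficient
of $\eta$ with non-zero rational charges exactly on $\gamma_1,\gamma_2,\gamma_3$.
By the Iwasawa decomposition and $T(\bA_{\rm fin})=T(\QQ)T(\widehat\ZZ)$, each of
its values is, up to a phase, a value at a real point of a coefficient of the same
kind with rescaled charges. The latter vanishes unless these charges are integers,
and then it vanishes by \eqref{Wc}.

Now expand $\eta$ along the abelian group $\exp\fg_2$. The modes are the
coefficients $\cW_{h,\varphi}[\eta]$ of appendix \ref{app:facts}, with
$\varphi\in\fg_{-2}(\QQ)$. Let $\det\varphi\ne0$. After conjugation by $E_6(\QQ)$
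we may take $\varphi=\sum_in_ie_{-\gamma_i}$, since every element of the split
exceptional Jordan algebra can be diagonalised \cite{Krut}. The pair $(h,\varphi)$
is neutral, and the orbit of $\varphi$ has dimension $54$. For a large integer $r$,
the coefficient of the pair $(h+r\nu_0,\varphi)$ is one of the Whittaker
coefficients that we have just shown to vanish. By \eqref{small} and (b),
$\cW_{h,\varphi}[\eta]=0$.

All modes of $\eta$ therefore have $\det\varphi=0$. So $\eta$ is annihilated by
$\det$ acting by left differentiation. The elements of $\cU(\fg)$ of degree at most
three that annihilate $\eta$ on the left form a space stable under
${\rm Ad}\,\Gamma$. As $\Gamma$ is Zariski dense, this space is stable under
${\rm Ad}\,G$. The right derivative by $X$ at $g$ is the left derivative by
${\rm Ad}(g)X$. Hence all conjugates of $\det$ annihilate every $\cF_v$ on the
right, and so $\det$ annihilates the module generated by $\cF$. By \eqref{quot} and
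\eqref{rank} this forces $\cF=0$.

\subsection{Reduction to one modular form}

Define
\begin{equation}
f_\cF(\tau)=\sum_{n\ge0}c(1,1,n)\,\mathbf e(n\tau)\ \in\ M_{2k}\ .
\end{equation}
To relate the other coefficients to these, we use two subgroups $SL(4)$.

Take the constant term of $\cF_v$ along the standard parabolic subgroup with simple
roots $\alpha_2,\alpha_5,\alpha_6,\alpha_7$, and then its mode of charge $l>0$ along
$\alpha_2$. Evaluate the result at $xg$, where $g\in G$ is fixed and $x$ lies in the
$SL(4,\RR)$ of $\alpha_5,\alpha_6,\alpha_7$. This gives a function on
$SL(4,\ZZ)\backslash SL(4,\RR)$, whose Whittaker coefficients are Whittaker
coefficients of $\cF_v$. By \eqref{small} it satisfies the hypothesis of appendix
\ref{app:sl4}. The same construction applies to the $SL(4)$ of
$\alpha_2,\alpha_4,\alpha_5$, with a fixed charge on $\alpha_7$. Combining
\eqref{sl4} with \eqref{Wc}, we find for positive $l,m,n$
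\begin{align}
\gcd(m,n)=1\ ,\quad c(l,1,mn)=0\quad&\Longrightarrow\quad c(l,m,n)=0\ ,\label{M1}\\
\gcd(l,m)=1\ ,\quad c(1,lm,n)=0\quad&\Longrightarrow\quad c(l,m,n)=0\ .\label{M2}
\end{align}

An element of $M_{2k}$ is zero if its coefficients vanish at all positive integers
prime to some fixed integer. Indeed, by multiplicity one the eigenforms define
distinct characters of the Hecke algebra away from that integer, and distinct
characters are linearly independent.

Suppose that $f_\cF=0$. By \eqref{M1}, $c(1,m,n)=0$ for coprime $m,n$. The
preceding remark, applied in the third variable, extends this to all $m,n>0$. By
\eqref{M2}, $c(l,m,n)=0$ for coprime $l,m$. The same remark in the second variable
extends this to all $l,m,n>0$. Section \ref{sec:rank} then gives $\cF=0$. We
conclude that
\begin{equation}\label{inj}
\cS_k\longrightarrow M_{2k}\ ,\qquad\cF\longmapsto f_\cF\ ,\qquad\text{is injective.}
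\end{equation}

\section{Exact solutions}\label{sec:exist}

We now construct a solution satisfying \eqref{fff} for each eigenform $f$. All
eigenforms, including $G_{2k}$, are normalised so that the coefficient of
$\mathbf e(\tau)$ is one. Since $M_2=0$, we may assume $k\ge2$.

\subsection{The Eisenstein series}\label{sec:eis}

The first solution is the one found in \cite{BV}. We recall from
\cite[\S2.4.1]{BV} that the highest weight component of $\cD^{3k}|Z|^{-2s}$ in $V_k$
is a non-zero constant times
\begin{equation}\label{seed}
\prod_{j=0}^{k-1}(s+j)(s+j-2)(s+j-4)\ Z_{12}^{2k}\,|Z|^{-2s-2k}\ .
\end{equation}
The derivative of this tensor has no component in the first summand of $R$. Its
component in the second summand is a constant times
\begin{equation}
(s-k-4)(s+k-5)\ \cD^{3k-1}_{[0,2k-1,0,0,0,1,0]}|Z|^{-2s}\ .
\end{equation}
These two properties extend to $E_s$ by summation and analytic continuation. At
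integers $s\ge6$ the only poles of $E_s$ are simple poles at $s=7$ and $s=9$, with
residues proportional to $E_2$ and to $1$ \cite{BV,HS}. The derivatives of these
residues lie in the representations $[0,0,0,n,0,0,0]$. So both $\cD^{3k}E_s$ and
$\cD^{3k-1}E_s$ are regular at $s=k+4$. If $\hat E_{k+4}$ is the constant Laurent
coefficient, it follows that $\cD^{3k}\hat E_{k+4}\in\cS_k$.

This solution is not zero. The constant term of $E_s$ along $P_7$ has four terms,
which scale with the radius with exponents $3s$, $s+1$, $10-s$ and $27-3s$
\cite[App.~B.1]{BV}. For $s\ge6$ the first is strictly dominant. It is
$2\zeta(2s)|Z|^{-2s}$ for a single charge, and its derivative \eqref{seed} does not
vanish.

To find the associated modular form, consider more generally any $\cF\in\cS_k$ of
the form $\cD^{3k}\cE$, where $\cE$ is a $\Gamma$-invariant function on $G/K$ whose
derivatives all have moderate growth. We have
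$\cU(\fg)=\fn\,\cU(\fg)+\cU(\fl)+\cU(\fg)\fk$. So on $SA$ the function
$\cF^Q_{v_0}$ is obtained from $\cE^Q$ by an element of $\cU(\fl)$. As a function of
the first $SL(2)$ it is a finite sum $\sum_jX_j\psi_j$, with $X_j\in\cU(\fsl_2)$ and
$\psi_j$ of weight zero. Pair it with a holomorphic cusp form of weight $2k$ and
integrate by parts. The result is zero, because all derivatives of the cusp form
have weight at least $2k$. The same holds in the other two variables, so $\Phi_\cF$
is proportional to $G_{2k}(\tau_1)G_{2k}(\tau_2)G_{2k}(\tau_3)$.

By \eqref{inj}, a multiple $\cF^{G_{2k}}$ of $\cD^{3k}\hat E_{k+4}$ therefore
satisfies \eqref{fff}. Moreover, for every $k\ge2$ and $\cE$ as above,
\begin{equation}\label{scalar}
\cD^{3k}\cE\in\cS_k\quad\Longrightarrow\quad
\cD^{3k}\cE\ \propto\ \cD^{3k}\hat E_{k+4}\ .
\end{equation}

\subsection{Lifts of cusp forms}\label{sec:cusp}

Let $f\in M_{2k}$ be a cuspidal eigenform. Regard $f\otimes f\otimes f$ as a cusp
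form on $PGL(2,\bA)^3$, and pull it back along the adjoint quotient
$L\to PGL(2)^3$. It generates a cuspidal representation $\Sigma$ of $L(\bA)$. This
is unramified at all primes, and its real component is $\sigma$. To a $K$-finite
vector $\psi\in I(\nu)$, extended by the spherical vectors at the primes, we attach
the Eisenstein series $E(\psi,\nu)$ induced from $\Sigma$.

By (e), its constant term along $Q$ is
\begin{equation}\label{ct}
\sum_w\ \Bigl(\ \prod_{\beta>0,\ w\beta<0}
\frac{L_\beta\bigl((\nu,\beta)\bigr)}{L_\beta\bigl((\nu,\beta)+1\bigr)}\ \Bigr)\
M_\infty(w,\nu)\,\psi\ .
\end{equation}
Here $w$ runs over the relative Weyl group, $\beta$ runs over the roots of $F_4$,
and $M_\infty$ is the real intertwining operator. The Satake parameters of $\Sigma$
lie in the subgroup $SL(2,\CC)^3$ of the dual Levi group. By \eqref{stu}, the root
space of $\beta$ is a singlet of this subgroup if $\beta$ is long, and a bidoublet
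if $\beta$ is short. So
\begin{equation}
L_\beta(z)=\zeta(z)\quad(\beta\text{ long})\ ,\qquad
L_\beta(z)=L(z,f\times f)\quad(\beta\text{ short})\ ,
\end{equation}
where the Rankin--Selberg function is in the unitary normalisation. Both functions
have a simple pole at $z=1$, and are finite and non-zero for $z>1$.

The number $(\nu_0,\beta)$ is the height of $\beta$ in $F_4$. It equals $1$ for the
four simple roots and is at least $2$ for the other positive roots. The operators
$M_\infty(w,\nu)$ are holomorphic near $\nu_0$ by (c). So \eqref{ct} becomes
holomorphic at $\nu_0$ after multiplication by
\begin{equation}
p(\nu)=\prod_{i=1,3,4,6}\bigl((\nu,\alpha_i)-1\bigr)\ .
\end{equation}
A term survives at $\nu_0$ only if $w$ makes all four simple roots negative, which
means $w=w_0$. By (e), the residue
\begin{equation}\label{res}
{\rm Res}(\psi)=\lim_{\nu\to\nu_0}p(\nu)\,E(\psi,\nu)
\end{equation}
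exists, and it defines a $(\fg,K)$-map from $I(\nu_0)$ to automorphic forms on
$\Gamma\backslash G$. Its constant term along $Q$ is a non-zero constant times
$M_\infty(w_0,\nu_0)\psi$. This is its only cuspidal component, so it determines the
residue. The map \eqref{res} therefore has the same kernel as $M_\infty(w_0,\nu_0)$,
and its image is isomorphic to $\pi_k$.

By section \ref{sec:rep}, the restriction of \eqref{res} to $V_k$ is a non-zero
element $\cF^f\in\cS_k$. Since $w_0$ centralises $S$, the constant term of
$\cF^f_{v_0}$ restricts on $S$ to a non-zero unramified vector of $\Sigma$ of weight
$(2k,2k,2k)$. Such a vector is a multiple of $f\otimes f\otimes f$. After rescaling
$\cF^f$ we obtain \eqref{fff}, and hence $f_{\cF^f}=f$.

The map \eqref{inj} is thus surjective. This completes the proof of \eqref{main}.

\subsection{Scalar threshold functions}

The lifts cannot be excluded by further local constraints of the same kind. Each
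generates $\pi_k$, which by \eqref{quot} is a quotient of the module generated by
the Eisenstein solution. So $\cF^f$ obeys every homogeneous linear $E_{7(7)}$
covariant differential equation that $\cD^{3k}\hat E_{k+4}$ obeys.

The lifts also have scalar potentials. Let $\mathcal M$ be the Harish-Chandra module
generated by $|Z|^{-2k-8}$ for one rank one charge. By \eqref{seed} and
\eqref{quot}, the submodule generated by $V_k$ maps onto $\pi_k$. So $\cF^f$ defines
a map from this submodule to $C^\infty(G)$, and by (d) this map extends to
$\mathcal M$. The image of $|Z|^{-2k-8}$ is a function $\cE^f$ on $G/K$. It satisfies
all the tensorial equations of \cite{BV} at $s=k+4$, and
\begin{equation}
\cF^f=\cD^{3k}\cE^f\ .
\end{equation}
Under a duality transformation, $\cE^f$ changes by a function in the kernel of
$\cD^{3k}$, and this change drops out of every term of \eqref{grad}. By
\eqref{scalar}, no potential of uniform moderate growth is invariant when $f$ is a
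cusp form. In this respect $\cE^f$ behaves like the Eichler integral of $f$.

\section{String theory limits}\label{sec:limits}

\subsection{Perturbation theory}

The perturbative part of $\cF$ is its constant term along $P_1$. In the conventions
of \cite[\S2.7]{BV}, an $\ell$-loop term is proportional to
$e^{(2\ell-2k-10)\phi}$, where $\phi$ is the dilaton. It therefore scales as
$e^{(2k+10-2\ell)t}$ under $g\to\exp(t\Lambda_1)g$. The derivation of \eqref{eqH}
applies equally to $P_1$ with $H=\Lambda_1$, and $B(H)$ is Hermitian. So the
perturbative part of any solution is a sum of pure powers of the coupling, with no
logarithm.

For the Eisenstein series, the only possible orders are $\ell=1$, $k+2$ and $2k$
\cite{BV}. For a cusp form $f$, the constant term of $\cF^f$ along $Q$ transforms
under $A$ by the character $\Lambda_4+\Lambda_6$, and
\begin{equation}
(\Lambda_4+\Lambda_6,\Lambda_1)=6\ .
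\end{equation}
As this is its only cuspidal component, its constant term along $P_1$ is non-zero
and scales as $e^{6t}$. The lift of a cusp form thus contributes at exactly $k+2$
loops.

By \eqref{main}, no element of $\cS_k$ has a perturbative term at any order other
than $1$, $k+2$ or $2k$ loops. Furthermore \eqref{Phi} shows that $\Phi_\cF$ is read
off from the $(k+2)$-loop term. By \eqref{inj}, this single term determines the
exact coupling, including all instanton corrections.

\subsection{Decompactification limits}

The subgroup $P_j$ contains $Q$ only for $j=1,3,4,6$. By (e), the lift of a cusp
form has vanishing constant term along $P_7$, $P_5$ and $P_2$. These describe the
decompactification to five dimensions, the decompactification to seven dimensions
and the M-theory limit. The power-like terms in these limits, like the one-loop
term, can therefore fix only the coefficient of the Eisenstein series.

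The constant term along $P_6$, which describes the decompactification to six
dimensions, does detect the lifts. There $\tau_3$ is the complex structure of the
large two-torus. By \eqref{fff}, a solution is proportional to the Eisenstein
solution if and only if $\Phi_\cF$ has no cuspidal component in $\tau_3$. Given the
constraint \eqref{susy}, this is the property of string theory that remains to be
established in order to prove the conjecture of \cite{BV} for $k=6$ and $k\ge8$.

\subsection{The second $\nabla^6R^4$ type invariant}

For $k=1$, the tensor $\cF$ is the coefficient of $F^2\nabla^4R^4$ in the second
$\nabla^6R^4$ type invariant. In \cite{BV} the pole of $E_s$ at $s=5$ leads to the
regularised series $\hat E_5$. Its equation has an anomalous term, linear in the
$\nabla^4R^4$ threshold function. One may ask whether a different automorphic
function could avoid this term. Since
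\begin{equation}
\cS_1\cong M_2=0\ ,
\end{equation}
it cannot. Every non-zero duality invariant $F^2\nabla^4R^4$ coupling of moderate
growth violates \eqref{susy}, and two such couplings with the same $\cD\cF|_R$ are
equal. In particular $\cD^3\hat E_5$, including its normalisation, is determined by
its anomalous term. The obstruction is the same one that makes the weight two
Eisenstein series of $SL(2,\ZZ)$ non-holomorphic.

\appendix

\section{General results on automorphic representations}\label{app:facts}

We identify $\fg$ with its dual. A Whittaker pair $(h',\varphi)$ consists of two
rational elements of $\fg$, such that ${\rm ad}\,h'$ is semisimple with rational
eigenvalues and $[h',\varphi]=-2\varphi$. The pair is neutral if it is part of an
$\fsl_2$ triple. When $1$ is not an eigenvalue, the Fourier coefficient
$\cW_{h',\varphi}[\eta]$ is the integral of $\eta$, against the character defined by
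$\varphi$, over the adelic quotient of $\exp\fg^{h'}_{>1}$. See \cite{GGKPS} for the
general case. When this group is maximal unipotent, we speak of a Whittaker
coefficient.

\begin{itemize}
\item[(a)] Let $\eta$ be an automorphic form that generates a Harish-Chandra module
of Gelfand--Kirillov dimension $d$. Then $\cW_{h',\varphi}[\eta]=0$ whenever the
complex orbit of $\varphi$ has dimension greater than $2d$. This combines three
results. The associated variety of the annihilator has dimension $2d$
\cite{Vogan78}. It contains $\varphi$ if the neutral coefficient is non-zero
\cite{Matumoto}. If the neutral coefficient vanishes, so do all coefficients with
the same $\varphi$ \cite[Theorem C]{GGS}.

\item[(b)] Let $(h,\varphi)$ be neutral, and let $(h',\varphi)$ be a Whittaker pair
with $[h,h']=0$. Suppose that all coefficients of $\eta$ vanish for orbits whose
closure strictly contains that of $\varphi$. Then $\cW_{h,\varphi}[\eta]$ is a sum of
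integrals of translates of $\cW_{h',\varphi}[\eta]$. In particular it vanishes if the
latter vanishes identically \cite[Theorem B]{GGKPS}.

\item[(c)] Let $\sigma$ be a discrete series representation, and let ${\rm Re}\,\nu$
be strictly dominant. The standard intertwining integrals on
${\rm Ind}_Q^G(\sigma\otimes e^\nu)$ converge and are holomorphic in $\nu$. The image
of the longest one is irreducible (the Langlands quotient), and it contains every
minimal $K$-type of the induced module \cite{Vogan79,Knapp}. A $K$-type $\delta$ is
minimal if it minimises $|\delta+2\rho_K|$.

\item[(d)] The functor ${\rm Hom}_{(\fg,K)}(\,\cdot\,,C^\infty(G))$ is exact on
Harish-Chandra modules \cite{KS}.

\item[(e)] An automorphic form is determined by the cuspidal components of its
constant terms. Let $Q$ be associate to no other standard parabolic subgroup, and
consider an Eisenstein series induced from a cuspidal representation of its Levi
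subgroup. The series is meromorphic in $\nu$. Its constant terms vanish along
standard parabolic subgroups that do not contain $Q$. Its only cuspidal component is
the constant term along $Q$, which is the sum of the intertwining operators over the
relative Weyl group. Its product with a polynomial in $\nu$ is holomorphic wherever
this holds for that constant term \cite[I.3, I.4, II.1.7, IV.1]{MW}. On unramified
vectors, the finite part of an intertwining operator is the product of ratios of
$L$-functions in \eqref{ct}, where $L_\beta$ is attached to the action of the dual
Levi group on the root space of $\beta$ \cite{Langlands}.
\end{itemize}

\section{Fourier modes on $SL(4)$}\label{app:sl4}

Let $\chi$ be a smooth function on $SL(4,\ZZ)\backslash SL(4,\RR)$, and let
$x_{ij}(t)$ be the elementary matrices. Denote by $w_{a,b,c}$ the Whittaker
coefficient of $\chi$ with charges $a,b,c$ on $x_{12},x_{23},x_{34}$. We assume that
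$w_{a,b,c}\equiv0$ whenever $bc\ne0$. We show that for coprime positive integers
$m,n$
\begin{equation}\label{sl4}
w_{1,0,mn}\equiv0\quad\Longrightarrow\quad w_{m,0,n}\equiv0\ .
\end{equation}

The first step is the expansion of Piatetski-Shapiro and Shalika, reviewed in
\cite{MS}. Let $\chi_{(j,d)}$ be the mode of $\chi$ with charges $(0,j,d)$ on
$(x_{14},x_{24},x_{34})$. For $d>0$, the function $\chi_{(0,d)}$ is invariant under
the upper left $SL(2,\ZZ)$ and is periodic in $x_{13},x_{23}$. Each non-constant
mode in these two variables is an $SL(2,\ZZ)$ translate of a mode with charges
$(0,b)$, $b\ne0$. The latter equals $\sum_aw_{a,b,d}=0$. So $\chi_{(0,d)}$ is left
invariant under $x_{13}$ and $x_{23}$, and
\begin{equation}\label{B1}
\chi_{(0,d)}=\sum_aw_{a,0,d}\ .
\end{equation}

Let $r_{m,n}$ be the mode of $\chi$ with charges $(m,0,n)$ on the commuting subgroups
$(x_{12},x_{14},x_{34})$. The subgroup $x_{24}$ normalises their product and
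preserves this character, so we can expand further along it:
\begin{equation}\label{B2}
r_{m,n}(g)=\sum_{j\in\ZZ}\int_0^1\chi_{(j,n)}\bigl(x_{12}(t)g\bigr)\,\mathbf e(-mt)\,dt\ .
\end{equation}
By \eqref{B1}, the mode $j=0$ is $w_{m,0,n}$. It is therefore enough to show that
$r_{m,n}\equiv0$.

Put $n'=mn$ and consider \eqref{B2} for $r_{1,n'}$. For given $j$ let
$d=\gcd(j,n')$. Choose $\gamma$ in the $SL(2,\ZZ)$ acting on the indices $2,3$, with
last row $(j/d,n'/d)$. Then $\chi_{(j,n')}(g)=\chi_{(0,d)}(\gamma g)$, and
$\gamma x_{12}(t)\gamma^{-1}$ is $x_{12}(tn'/d)$ times an element of $x_{13}$. By
\eqref{B1}, the $j$-th term is
\begin{equation}
\sum_aw_{a,0,d}(\gamma g)\int_0^1\mathbf e\bigl((an'/d-1)t\bigr)\,dt\ .
\end{equation}
Only $d=n'$ and $a=1$ can contribute. So $w_{1,0,n'}\equiv0$ implies
$r_{1,n'}\equiv0$.

Finally, $x_{12},x_{14},x_{32},x_{34}$ generate the abelian block with rows $1,3$ and
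columns $2,4$. The modes $\chi^P$ along this block are labelled by integral
$2\times2$ matrices $P$. The subgroups $SL(2,\ZZ)$ on the indices $1,3$ and $2,4$ act
on $P$ by left and right multiplication, and they preserve the property
$\chi^P\equiv0$. We have
\begin{equation}
r_{m,n}=\sum_{j\in\ZZ}\chi^{P_j}\ ,\qquad P_j=\begin{pmatrix}m&0\\ j&n\end{pmatrix}\ .
\end{equation}
Since $m$ and $n$ are coprime, every $P_j$ has Smith normal form ${\rm diag}(1,n')$.
The mode with this label is a Fourier mode of $r_{1,n'}$, so it vanishes. Hence
$r_{m,n}\equiv0$, which proves \eqref{sl4}.

\end{document}
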